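\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\hyp}{\text{-}}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ATRo}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\hyp\mathsf{CA}_0}
\newcommand{\PTR}{\Pi^1_1\hyp\mathsf{TR}_0}
\newcommand{\SAC}{\Sigma^1_2\hyp\mathsf{AC}_0}
\newcommand{\TI}{\Pi^1_\infty\hyp\mathsf{TI}}
\newcommand{\RFN}{\beta^1_0\mathsf{RFN}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\ESC}{\mathsf{ESC}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
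\newcommand{\leT}{\leq_{\mathrm{T}}}

\title{On the union problem and the $\Pi^1_2$ consequences of $\PCA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The union problem asks whether every increasing union of hyperfinite Borel equivalence relations is hyperfinite.
We show that a positive answer is $\Pi^1_2$ conservative over $\PCA$, and that it holds in an $\omega$-model of $\PCA$ with full transfinite induction.
Indeed, over $\ATRo$, any counterexample implies the extension of the Suzuki--Yokoyama hierarchy to all well-orders.
This extension is equivalent to the existence of a hyperfinite locally finite Borel graph with no Borel toast.
The proofs rest on a domination principle for invariant Borel functions, whose arithmetical case axiomatizes the $\Pi^1_2$ consequences of $\PCA$.
\end{abstract}

\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms needed to prove it.
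Since no true $\Pi^1_2$ sentence implies $\PCA$, the $\Pi^1_2$ sentences near this system need a scale of their own.
Building on work of Towsner \cite{Towsner}, Suzuki and Yokoyama \cite{SY} supplied one.
Their principle $\RFN(n)$ says that each set $X$ lies in a coded $\omega$-model of $\ACAo$ in which the $n$-th hyperjump of $X$ exists.
Over $\ACAo$, these principles axiomatize the $\Pi^1_2$ consequences of $\PCA$.
The theorems that motivated the scale lie near its bottom.
For example, Fra\"iss\'e's conjecture is below $\RFN(2)$ \cite{Freund1,FKM}, and it was only recently separated from $\ATRo$ \cite{Chopra}.

Borel combinatorics is a rich source of $\Pi^1_2$ sentences.
That a given Borel graph has no Borel $3$-coloring is such a sentence, and so is the assertion that a given Borel equivalence relation is not hyperfinite.
This suggests a question: \textit{how much of the hierarchy is needed to prove such an assertion when neither measure nor category can witness it?}

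A central case is the \textit{union problem} of Dougherty, Jackson and Kechris \cite{DJK}, which asks whether every increasing union of hyperfinite Borel equivalence relations is hyperfinite.
To our knowledge it is open.
The answer is positive modulo null sets and modulo meager sets (see \cite{Kechris}), for Borel bounded relations \cite{BJ}, and for suitable unions of finite Borel asymptotic dimension \cite{CJMST2}.
Frisch, Shinko and Vidny\'anszky \cite{FSV} showed that a counterexample would make hyperfiniteness $\Sigma^1_2$-complete.

In this paper we show that a counterexample would imply the whole Suzuki--Yokoyama hierarchy, and more.
Let $\UP$ be the positive answer to the union problem, and let $\RFN(\infty)$ be the extension of the hierarchy to all well-orders.
Our main result is that
\[
 \ATRo\vdash\lnot\UP\to\RFN(\infty).
\]
It follows that $\UP$ is $\Pi^1_2$ conservative over each of $\ATRo$, $\PCA$ and $\PCA+\TI$, where $\TI$ is the full scheme of transfinite induction.
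It also follows that $\UP$ holds in an $\omega$-model of the last theory (Corollary \ref{cor:main}).
So none of these theories refutes $\UP$.
Moreover, any $\Pi^1_2$ property that one of them proves for hyperfinite relations, it also proves for their increasing unions.
We do not decide the union problem itself.

The proof goes through an \textit{invariant escape principle} $\ESC$.
It says that, given a countable Borel equivalence relation and a Borel function $\varphi$, there is an invariant Borel function which $\varphi$ dominates at no point.
The principle is false, but we show that over $\ATRo$ it is equivalent to $\lnot\RFN(\infty)$.
In the same way, $\RFN(\infty)$ turns out to be the exact strength of the existence of a hyperfinite locally finite graph with no Borel toast, and of the theorem of Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} that the shift graph has infinite Borel chromatic number (Theorem \ref{thm:equiv}).
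At the arithmetical level, the same argument gives an axiomatization of the $\Pi^1_2$ consequences of $\PCA$ which mentions neither models nor relativized quantifiers (Theorem \ref{thm:axiom}).

Three earlier ideas enter the proofs.
Computing hyperjumps from majorizing functions goes back to Solovay \cite{Solovay}, and is used in \cite[VI.6]{Simpson} and \cite{Tanaka,SY,MO}.
Building an $\omega$-model out of the values of invariant Borel functions is the method of Friedman's Borel diagonalization theorems \cite{Friedman}.
Finally, it is known that Borel constructions tend to succeed on non-dominating sets: see \cite{TV} for colorings of the shift graph and \cite{FSV} for increasing unions.
Our constructions in Sections 5 and 6 follow this pattern and that of Conley and Miller \cite{CM}.
The new point is that, if $\RFN(\infty)$ fails, \textit{every} point is non-dominating relative to an invariant function of that point.
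Thus no exceptional set has to be discarded.

\section{Preliminaries}

We follow Simpson \cite{Simpson} for second-order arithmetic.
The standard natural numbers are denoted by $\omega$ and those of the theory by $\N$.
For $f,h\in\N^\N$, we write $f\leq h$ for pointwise domination and $f\leq^*h$ for domination at all but finitely many arguments.
An infinite subset of $\N$ is identified with its increasing enumeration, and $[\N]^\N$ is the space of such sets.
The shift is the map $Sx=x\setminus\{\min x\}$.

\subsection{Borel equivalence relations}

Borel sets are given by codes as in \cite[V.3]{Simpson}.
A function $f\colon\N^\N\to\N^\N$ is Borel if the relation $f(x)(n)=m$ is Borel.
Sequences of Borel sets or functions are always given by a single code.

\begin{lemma}\label{lem:borel}
($\ATRo$) A total function is Borel if and only if its graph is $\Sigma^1_1$.
Hence Borel functions are closed under composition, countable joins, arithmetical definitions, and arithmetical transfinite recursion along a fixed well-order.
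\end{lemma}
\begin{proof}
$\ATRo$ proves $\Sigma^1_1$ choice \cite[V.8.3]{Simpson}, and it proves that a set is Borel if and only if both it and its complement are $\Sigma^1_1$ \cite[V.3]{Simpson}.
If the graph of $f$ is $\Sigma^1_1$, then so are $f(x)(n)=m$ and its negation.
The converse follows from $\Sigma^1_1$ choice.
Each listed operation yields a total function with a $\Sigma^1_1$ graph.
\end{proof}

\begin{definition}
($\ATRo$) A \textit{countable Borel equivalence relation} is a Borel equivalence relation $E$ on $\N^\N$, given together with Borel functions $\langle\gamma_i\rangle_i$ such that $[x]_E=\{\gamma_i(x):i\in\N\}$ for all $x$.
A function $g$ is \textit{invariant} if $x\mathrel{E}y$ implies $g(x)=g(y)$.

We say $E$ is \textit{hyperfinite} if $E=\bigcup_m F_m$ for an increasing sequence of Borel equivalence relations with finite classes.
\end{definition}

In ordinary mathematics, the functions $\gamma_i$ always exist by the Lusin--Novikov theorem.
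A relation or graph on a Borel subset of $\N^\N$ is extended to the whole space by making the other points isolated.

\begin{remark}\label{rem:class}
We often define Borel objects \textit{classwise}, in the following sense.
Suppose that we have $E$ and a sequence of Borel relations.
Pulling them back along $i\mapsto\gamma_i(x)$ gives a structure $\mathfrak{A}_x$ on $\N$, which presents the class of $x$.
The function $x\mapsto\mathfrak{A}_x$ is Borel.

Define new relations on $\mathfrak{A}_x$ by an arithmetical recursion whose clauses may quantify over numbers and over points of the class, but do not refer to the indices of points.
By induction along the recursion, $E$-equivalent points give the same relations on their common class.
These relations are Borel by Lemma \ref{lem:borel}.
Statements about one class are arithmetical in $\mathfrak{A}_x$ and the result of the recursion, so the induction available in $\ATRo$ applies to them.
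\end{remark}

\subsection{Trees and coded $\omega$-models}

Let $\Phi_e$ be the $e$-th Turing functional.
Let $T^Y_e$ be the tree of all $\sigma\in\N^{<\N}$ such that no $\tau\preceq\sigma$ satisfies $\Phi^Y_e(\tau)=0$ within $|\sigma|$ steps.
We use the normal form theorem in the following form.
For a $\Sigma^1_1$ formula $\psi(n)$ whose set parameters are computable from $Y$, there is a computable function $e(n)$ such that, in any model of $\ACAo$ containing $Y$, $\psi(n)$ holds if and only if $T^Y_{e(n)}$ has a path.

Let $\NN$ be a coded $\omega$-model of $\ACAo$.
A coded $\omega$-model $\M\in\NN$ is a \textit{$\beta$-submodel} of $\NN$ if the two models satisfy the same $\Sigma^1_1$ sentences with parameters from $\M$.
In that case $\M\models\ATRo$, by \cite[VII.2.7]{Simpson} applied in $\NN$.

\section{Transfinite approximation of $\PCA$}

In this section, we extend the hierarchy of \cite{SY} to well-orders.
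We then show that denying the extension adds no $\Pi^1_2$ consequences to $\PCA$.

\begin{definition}
($\ATRo$) For a well-order $\alpha$, let $\RFN(\alpha)$ be the following assertion.
For each $X$, there are a coded $\omega$-model $\NN$ of $\ACAo$ and a sequence $\langle\M_a\rangle_{a\in\alpha}\in\NN$ of $\beta$-submodels of $\NN$ such that
\[
 X,\ \alpha,\ \langle\M_b\rangle_{b<_\alpha a}\ \in\ \M_a\qquad\text{for all }a\in\alpha.
\]
Let $\RFN(\infty)$ assert $\RFN(\alpha)$ for all well-orders $\alpha$.
\end{definition}

For standard finite $\alpha>0$ this is equivalent to the principle of \cite{SY}.
Note that $\RFN(\infty)$ is a $\Pi^1_2$ sentence.

\begin{lemma}\label{lem:reflect}
($\ATRo$) If $\RFN(\infty)$ holds, then each set lies in a coded $\omega$-model of $\PCA+\TI$.
\end{lemma}
\begin{proof}
Apply the principle to the usual order of $\N$, and put $\M=\bigcup_k\M_k$.
The union is increasing, so $\M$ is a $\beta$-submodel of $\NN$.
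A $\Sigma^1_1$ formula with parameters from $\M_k$ defines the same set over $\M$ as over $\M_k$.
This set is arithmetical in the code of $\M_k$, so it belongs to $\M_{k+1}$.
Hence $\M\models\PCA$.

Since $\M\in\NN$, induction on formulas shows that every relation definable over $\M$ belongs to $\NN$.
This induction is arithmetical in $\NN$ and the satisfaction relation of $\M$.
A relation which is well-founded in $\M$ is well-founded in $\NN$, and so it admits transfinite induction for all these definable sets.
\end{proof}

\begin{theorem}\label{thm:conserv}
Let $T$ be one of $\ATRo$, $\PCA$ and $\PCA+\TI$.
\begin{enumerate}
\item $T+\lnot\RFN(\infty)$ is $\Pi^1_2$ conservative over $T$.
\item $T+\lnot\RFN(\infty)$ has an $\omega$-model.
\item $\SAC+\lnot\RFN(\infty)$ is $\Pi^1_2$ conservative over $\PCA$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $T+\lnot\RFN(\infty)$ proves $\sigma\equiv\forall X\exists Y\theta(X,Y)$, with $\theta$ arithmetical.
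We reason in $T+\lnot\sigma$, which then proves $\RFN(\infty)$.
Take $X$ with $\forall Y\lnot\theta(X,Y)$.
By Lemma \ref{lem:reflect}, $X$ lies in a coded $\omega$-model of $T$, and this model satisfies $\lnot\sigma$.
Thus $T+\lnot\sigma$ proves its own consistency.
By G\"odel's second incompleteness theorem, $T\vdash\sigma$.

(2) By Friedman's $\omega$-model incompleteness theorem \cite[VIII.5.6]{Simpson}, there is an $\omega$-model of $T$ which contains no coded $\omega$-model of $T$.
Apply Lemma \ref{lem:reflect} in it.

(3) If this theory proves a $\Pi^1_2$ sentence $\sigma$, then $\SAC$ proves $\RFN(\infty)\lor\sigma$.
The disjunction is $\Pi^1_2$, and $\SAC$ is $\Pi^1_3$ conservative over $\PCA$ \cite[IX.4]{Simpson}.
Now use (1).
\end{proof}

\section{Invariant domination and $\RFN$}

In this section, we show that a point which dominates a suitable invariant function of itself yields pseudo hyperjumps along a well-order.

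\begin{definition}
The \textit{invariant escape principle} $\ESC$ is the following assertion.
For every countable Borel equivalence relation $E$ and every Borel $\varphi\colon\N^\N\to\N^\N$, there is an invariant Borel function $g\colon\N^\N\to\N^\N$ such that $g(x)\not\leq^*\varphi(x)$ for all $x$.
\end{definition}

We begin with a version of the hyperjump in which paths are searched for only below given bounds.

\begin{definition}
Let $\B=\langle h_i\rangle_i$ be a sequence of functions.
A function $f$ is \textit{$\B$-bounded} if $f\leq h_i$ for some $i$.
Put
\[
 J(\B,Y)=\{(e,\sigma):T^Y_e\text{ has a $\B$-bounded path extending }\sigma\}.
\]
\end{definition}

\begin{lemma}\label{lem:J}
($\ACAo$) The set $P=J(\B,Y)$ is uniformly arithmetical in $\B$ and $Y$.
It depends only on $Y$ and the collection of functions listed by $\B$.
Moreover:
\begin{enumerate}
\item if $(e,\varnothing)\in P$, then $T^Y_e$ has a path computable from $P$;
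\item the Turing jump $Y'$ is computable from $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
By K\H{o}nig's lemma, $(e,\sigma)\in P$ if and only if there is $i$ such that $T_e^Y$ contains arbitrarily long extensions of $\sigma$ bounded by $h_i$.
This is arithmetical.

For (1), the set $\{\sigma:(e,\sigma)\in P\}$ is a nonempty subtree of $T^Y_e$ without dead ends.
Its leftmost path is computable from $P$.

For (2), compute from $n$ an index $e(n)$ such that $T^Y_{e(n)}$ has no path if $n\in Y'$, and has the zero function as its only path otherwise.
Then $n\notin Y'$ if and only if $(e(n),\varnothing)\in P$.
\end{proof}

For a set $Q$, define
\[
 d_Q(n)=1+\max\bigl(\{0\}\cup\{\Phi^Q_e(n):e\leq n,\ \Phi^Q_e(n)\text{ halts}\}\bigr).
\]
This function is arithmetical in $Q$, and $f\leq^*d_Q$ for every function $f\leT Q$.

\begin{theorem}\label{thm:escape}
Over $\ATRo$, $\lnot\RFN(\infty)$ implies $\ESC$.
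\end{theorem}
\begin{proof}
Fix a well-order $\alpha$ and a set $X$ for which the models required by $\RFN(\alpha)$ do not exist.
Let $\alpha+1$ be $\alpha$ with a new last element $\top$.
Let $\lambda$ be the lexicographic order on $(\alpha+1)\times\N$, which is a well-order.

Let $E$, $\langle\gamma_i\rangle_i$ and $\varphi$ be given.
For a point $x$, let $\B_x$ list the functions
\[
 n\mapsto\max\{k,\ \varphi(\gamma_i(x))(n)\}\qquad(i,k\in\N).
\]
The collection of these functions depends only on $[x]_E$.
By arithmetical transfinite recursion on $u\in\lambda$, define
\[
 Y_u=X\oplus\alpha\oplus\langle P_v\rangle_{v<_\lambda u},\qquad P_u=J(\B_x,Y_u).
\]
Put $Q(x)=X\oplus\alpha\oplus\langle P_u\rangle_{u\in\lambda}$ and $g(x)=d_{Q(x)}$.
The function $g$ is Borel by Lemma \ref{lem:borel}.
If $x\mathrel{E}y$, then Lemma \ref{lem:J} and transfinite induction show that $x$ and $y$ give the same sets $P_u$.
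Hence $g$ is invariant.

Suppose that $g(x)\leq^*\varphi(x)$ for some $x$.
Then
\begin{equation}\label{eq:bounded}
 \text{every function computable from some $Y_u$ is $\B_x$-bounded.}
\end{equation}
We derive a contradiction by building the required models.
For $c\in\alpha+1$, put
\[
 \M_c=\{W:W\leT Y_{(b,k)}\text{ for some }b\leq_{\alpha+1}c\text{ and }k\in\N\},
\]
and let $\NN=\M_\top$.
We code $\M_c$ by listing, for $b\leq_{\alpha+1}c$ and $k,e\in\N$, the set computed by $\Phi_e$ from $Y_{(b,k)}$.
If that computation does not give a characteristic function, we list $\varnothing$.

We have $Y_u\leT Y_v$ uniformly for $u<_\lambda v$, and $P_{(b,k)}\leT Y_{(b,k+1)}$.
By Lemma \ref{lem:J}(2), each $\M_c$ is therefore closed under join, Turing reducibility and Turing jump.
So it is a model of $\ACAo$, and it contains $X$ and $\alpha$.
The sequence $\langle\M_b\rangle_{b<c}$ is arithmetical in $Y_{(c,0)}$, so it belongs to $\M_c$.
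In particular, $\langle\M_a\rangle_{a\in\alpha}\in\NN$.

It remains to see that each $\M_c$ with $c\in\alpha$ is a $\beta$-submodel of $\NN$.
By the normal form theorem, it suffices to consider a tree $T^{Y_u}_e$, where $u=(b,k)$ and $b\leq_\alpha c$, which has a path in $\NN$.
That path is $\B_x$-bounded by \eqref{eq:bounded}, so $(e,\varnothing)\in P_u$.
By Lemma \ref{lem:J}(1), the tree has a path computable from $P_u$, and this path is in $\M_c$.

This contradicts the choice of $\alpha$ and $X$.
Hence $g(x)\not\leq^*\varphi(x)$ for every $x$.
\end{proof}

The converse will be proved in Section 6.
We next apply the same construction at the finite levels.

\begin{definition}
Let $\Dom$ be the following scheme, in which set parameters are allowed.
If an arithmetical formula defines a function $g\colon[\N]^\N\to\N^\N$, and $g(x)=g(y)$ whenever the sets $x$ and $y$ differ finitely, then $g(x)\leq^*x$ for some $x\in[\N]^\N$.
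\end{definition}

The hypothesis on $g$ is $\Pi^1_1$, so each instance of $\Dom$ is $\Pi^1_2$.

\begin{theorem}\label{thm:axiom}
The theory $\ACAo+\Dom$ axiomatizes the $\Pi^1_2$ consequences of $\PCA$.
\end{theorem}
\begin{proof}
First we prove $\Dom$ in $\PCA$.
Given $g$, let $A$ be the class of $x$ such that $g(x)(n)<x(1)$ for all $n\leq x(0)$.
By Ramsey's theorem for arithmetical classes \cite[VI.6.4]{Simpson}, there is an infinite $H$ whose infinite subsets lie all in $A$ or all outside $A$.
Deleting a long enough finite block of $H$ after its least element gives a member of $A$, since it does not change the value of $g$.
So all infinite subsets of $H$ lie in $A$.
Applying this to $S^jH$ gives $g(H)(j)<H(j+1)$ for each $j$.
Thus $g(SH)\leq SH$.

Conversely, suppose that $\PCA\vdash\forall X\exists Y\theta(X,Y)$ with $\theta$ arithmetical.
Assume that $\ACAo+\Dom+\forall Y\lnot\theta(X,Y)$ is consistent, where $X$ is a new constant.
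For $x\in[\N]^\N$, let $\B_x$ list the functions $n\mapsto\max\{k,y(n)\}$, where $k\in\N$ and the set $y$ differs finitely from $x$.
Put $Y_0=X$ and $Y_{j+1}=J(\B_x,Y_j)$ for $j\in\omega$.
Let $\Psi_j(x)$ say that every function computable from $Y_j$ is $\B_x$-bounded.

For each $j\in\omega$, the function $x\mapsto d_{Y_j}$ is arithmetical in $X$ and invariant under finite changes.
So $\Dom$ gives an $x$ with $\Psi_j(x)$.
Since $Y_j\leT Y_{j+1}$, $\Psi_{j+1}$ implies $\Psi_j$.
By compactness, there is a model of $\ACAo+\forall Y\lnot\theta(X,Y)$ containing one $x$ which satisfies all $\Psi_j$.

Keep the first-order part of this model, and keep only those sets which it regards as computable from some $Y_j$ with $j\in\omega$.
By Lemma \ref{lem:J}(2), the resulting submodel satisfies $\ACAo$.
By the sentences $\Psi_i$ and Lemma \ref{lem:J}(1), the tree $T^{Y_j}_e$ has a path in the submodel if and only if $(e,\varnothing)\in Y_{j+1}$.
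So the submodel satisfies $\PCA$.
It contains $X$ but no $Y$ with $\theta(X,Y)$, which is a contradiction.
\end{proof}

\section{The union problem and $\RFN$}

In this section, we prove the main theorem.

\begin{definition}
A \textit{union presentation} of a countable Borel equivalence relation $E$ is a double sequence $\langle F_{n,m}\rangle_{n,m}$ of Borel equivalence relations with finite classes such that, writing $E_n=\bigcup_mF_{n,m}$,
\[
 F_{n,m}\subseteq F_{n,m+1},\qquad E_n\subseteq E_{n+1},\qquad E=\bigcup_nE_n.
\]
Let $\UP$ assert that every $E$ with a union presentation is hyperfinite.
\end{definition}

We use $\ESC$ to choose a sequence of scales on each class.

\begin{lemma}\label{lem:scales}
($\ATRo+\ESC$) Let $E$ be a countable Borel equivalence relation and let $\varphi\colon\N^\N\to\N^\N$ be Borel.
There is an invariant Borel function assigning to each $x$ a sequence $m_0<m_1<\cdots$ such that
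\[
 m_{k+1}\geq\varphi(x)(m_k)\quad\text{for infinitely many }k.
\]
\end{lemma}
\begin{proof}
By increasing $\varphi$, we may assume that each $\varphi(x)$ is nondecreasing.
Apply $\ESC$ to $x\mapsto\varphi(x)\circ\varphi(x)$ to get an invariant function $g$.
By increasing $g$, we may assume that each $g(x)$ is nondecreasing and that $g(x)(n)>n$.
Put $m_0=0$ and $m_{k+1}=g(x)(m_k)$.

Fix $x$ and write $f=\varphi(x)$.
Suppose that $m_{k+1}<f(m_k)$ for all $k\geq k_0$.
Given $n\geq m_{k_0}$, take $k\geq k_0$ with $m_k\leq n<m_{k+1}$.
Then
\[
 g(x)(n)\leq m_{k+2}<f(m_{k+1})\leq f(f(m_k))\leq f(f(n)).
\]
This contradicts the choice of $g$.
\end{proof}

\begin{theorem}\label{thm:union}
Over $\ATRo$, $\ESC$ implies $\UP$.
\end{theorem}
\begin{proof}
Let $\langle F_{n,m}\rangle_{n,m}$ be a union presentation of $E$.
For a point $x$ and a number $p$, put
\begin{align*}
 A_p(x)&=\{x\}\cup\{\gamma_i(x):i\leq p,\ \gamma_i(x)\mathrel{E_p}x\},\\
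 D_p(x)&=\bigcup\{[y]_{F_{n,m}}:y\in A_p(x),\ n\leq p,\ m\leq p\}.
\end{align*}
The set $D_p(x)$ is a finite subset of $[x]_{E_p}$.
So we may define $\varphi(x)(p)$ to be the least $m$ such that $D_p(x)\subseteq[x]_{F_{p,m}}$.
The function $\varphi$ is Borel.
Take the sequences $\langle m_k\rangle_k$ given by Lemma \ref{lem:scales}.

We now work classwise, as in Remark \ref{rem:class}.
On an $E$-class the sequence $\langle m_k\rangle_k$ is fixed, and we write $F^k$ for the restriction of $F_{m_k,m_{k+1}}$ to the class.
Define equivalence relations $R_0\subseteq R_1\subseteq\cdots$ on the class as follows.
Let $R_0$ be equality.
To obtain $R_{k+1}$, for each $F^k$-class merge all the $R_k$-classes contained in it.
The $R_k$-classes which are contained in no $F^k$-class are left unchanged.

By induction on $k$, every $R_k$-class is a singleton or is contained in an $F^j$-class for some $j<k$.
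In particular, it is finite.
Since $m_j,m_{j+1}\leq m_k$ for $j<k$, we also obtain
\begin{equation}\label{eq:small}
 [y]_{R_k}\subseteq D_{m_k}(x)\qquad\text{for all }y\in A_{m_k}(x).
\end{equation}

Let $x\mathrel{E}y$.
For all large $p$ we have $y\in A_p(x)$.
So we can choose $k$ such that $y\in A_{m_k}(x)$ and $m_{k+1}\geq\varphi(x)(m_k)$.
Then $D_{m_k}(x)\subseteq[x]_{F^k}$.
By \eqref{eq:small}, the $R_k$-classes of $x$ and $y$ both lie in $[x]_{F^k}$.
They are merged at the next step, so $x\mathrel{R_{k+1}}y$.

The classwise definition gives an increasing sequence of Borel equivalence relations with finite classes whose union is $E$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $T$ be one of $\ATRo$, $\PCA$ and $\PCA+\TI$.
\begin{enumerate}
\item $\ATRo+\lnot\UP$ proves $\RFN(\infty)$. Hence it proves the $\omega$-model reflection of $T$ and all $\Pi^1_2$ consequences of $T$.
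\item $T+\UP$ is $\Pi^1_2$ conservative over $T$.
\item $T+\UP$ has an $\omega$-model.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorems \ref{thm:escape} and \ref{thm:union}, $\ATRo+\lnot\RFN(\infty)$ proves $\UP$.
Now apply Lemma \ref{lem:reflect} and Theorem \ref{thm:conserv}.
\end{proof}

\begin{remark}
One could assume only that each $E_n$ is hyperfinite, without a sequence of witnesses.
Being a witness is a $\Pi^1_1$ property, so $\SAC$ supplies a union presentation.
By Theorem \ref{thm:conserv}(3), this formulation of $\UP$ is also $\Pi^1_2$ conservative over $\PCA$.
\end{remark}

The next corollary limits the ways in which one can separate increasing unions from hyperfinite relations.

\begin{corollary}
Let $T$ be as above, and let $\rho(E)$ be a $\Pi^1_2$ formula, possibly with further parameters.
Suppose that $T$ proves $\rho(E)$ for all hyperfinite $E$ and all values of the parameters.
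Then $T$ proves the same for all $E$ with a union presentation.
\end{corollary}
\begin{proof}
Being a union presentation is $\Pi^1_1$, so the conclusion is a $\Pi^1_2$ sentence.
It is provable in $T+\UP$.
\end{proof}

For example, $\rho(E)$ may say that a given Borel equivalence relation is not Borel reducible to $E$.

\section{Toasts, colorings and $\RFN$}

In this section, we show that $\ESC$ is equivalent to $\lnot\RFN(\infty)$.
At the same time, we determine the strength of several counterexamples in Borel combinatorics.

A Borel graph is \textit{hyperfinite} if its connectedness relation is a hyperfinite countable Borel equivalence relation.
For a set $K$ of vertices, $K^{[r]}$ is the set of vertices at distance at most $r$ from $K$.
All colorings below are proper vertex colorings.
The following notion is a variant of the toasts of \cite{GJKS}.

\begin{definition}
An \textit{$r$-toast} for a locally finite graph is a family $\TT$ of finite sets, each contained in a connected component, such that
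\begin{enumerate}
\item every finite subset of a component is contained in a member of $\TT$;
\item for distinct $K,L\in\TT$, we have $K^{[r]}\cap L=\varnothing$, $K^{[r]}\subseteq L$ or $L^{[r]}\subseteq K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:toast}
Over $\ATRo$, $\ESC$ implies that every hyperfinite locally finite Borel graph has a Borel $r$-toast for every $r$.
\end{theorem}
\begin{proof}
Let $\langle F_m\rangle_m$ witness hyperfiniteness.
Let $D_p(x)$ be the union of the $F_p$-classes which meet $\{x\}^{[p]}$.
It is finite, so we may define $\varphi(x)(p)$ to be the least $m$ with $D_p(x)^{[r]}\subseteq[x]_{F_m}$.
Take $\langle m_k\rangle_k$ from Lemma \ref{lem:scales}, and work classwise.

For an $F_{m_{k+1}}$-class $C$, let $I_k(C)$ be the union of all $F_{m_k}$-classes $D$ with $D^{[r]}\subseteq C$.
Let $\TT$ consist of the nonempty sets $I_k(C)$.
If $m_{k+1}\geq\varphi(x)(m_k)$, then $\{x\}^{[m_k]}\subseteq I_k([x]_{F_{m_{k+1}}})$.
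This happens for infinitely many $k$, which gives the first condition.

For the second, let $K=I_j(C')$ and $L=I_k(C)$ be distinct, with $j\leq k$.
We have $K^{[r]}\subseteq C'$.
If $j=k$, then $C'$ is disjoint from $C$, and hence from $L$.
If $j<k$, then $C'$ lies in one $F_{m_k}$-class, so it is contained in $L$ or disjoint from $L$.
\end{proof}

The next lemma is the coloring argument of Conley and Miller \cite{CM}.
We include it to show that it is available in $\ATRo$.

\begin{lemma}\label{lem:color}
($\ATRo$) Let $G$ be a hyperfinite locally finite Borel graph with a Borel $5$-toast.
If every finite subgraph of $G$ is $q$-colorable, then $G$ has a Borel coloring with $2q-1$ colors.
\end{lemma}
\begin{proof}
Call $K^{[2]}\setminus K$ the collar of a member $K$ of the toast.
By the second toast condition, collars of distinct members are disjoint and no edge joins them.
Give each collar its lexicographically least coloring with colors $0,\dots,q-1$, using the lexicographic order of $\N^\N$ to list its vertices.
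Let $A$ be the set of collar vertices with nonzero color.

A path from $K$ to the complement of $K^{[2]}$ contains two adjacent vertices of the collar of $K$, and one of these is in $A$.
Each vertex belongs to some $K$.
So the components of $G$ restricted to the complement of $A$ are finite.
Color each of them in the lexicographically least way with $q$ new colors.
Together with the $q-1$ colors on $A$, this gives a coloring of $G$.
It is defined classwise, and hence is Borel.
\end{proof}

For the converse direction, we need a pseudo version of the Galvin--Prikry theorem at all Borel ranks.
The finite ranks are treated in \cite[VI.6.2]{Simpson} and \cite{SY}, and transfinite ranks with actual hyperjumps in \cite{Tanaka,MO}.
We adapt this method to a chain of $\beta$-submodels.

\begin{theorem}\label{thm:GP}
($\ATRo+\RFN(\infty)$) Let $A\subseteq[\N]^\N$ be Borel.
There are a coded $\omega$-model $\NN$ of $\ACAo$ and an infinite $H\in\NN$ such that the infinite subsets of $H$ in $\NN$ lie all in $A$ or all outside $A$.
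\end{theorem}
\begin{proof}
Order the code of $A$ by the Kleene--Brouwer ordering, and replace each node by two steps, one for its set and one for the complement.
This gives a well-order $\alpha$, open sets $O_a$, and sets $I_a$ of $\alpha$-predecessors of $a$, such that $A$ is one of the sets $A_a$ defined by
\[
 C_a=O_a\cup\bigcup_{b\in I_a}A_b,\qquad A_a=[\N]^\N\setminus C_a.
\]
Let $X$ code $\langle O_a,I_a\rangle_a$, and take $\NN$ and $\langle\M_a\rangle_a$ from $\RFN(\alpha)$ for $X$.
By arithmetical transfinite recursion, there is a set recording which members of $\NN$ belong to which $A_a$.

Let $H$ be infinite, and let $D$ be a function from finite sets to $\{0,1\}$.
We say that $(H,D)$ \textit{decides} $A_a$ if, for all $h\in H$ and all infinite $x\in\NN$ with $x\setminus[0,h]\subseteq H$,
\[
 x\in A_a\ \leftrightarrow\ D(x\cap[0,h])=1.
\]
We construct pairs $(H_a,D_a)\in\NN$ deciding $A_a$, such that $H_a\setminus H_b$ is finite for $b<_\alpha a$.

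\textit{The step at $a$.}
Assume that the earlier pairs have these properties and that their sequence belongs to $\M_a$.
Define $K=\{k_0<k_1<\cdots\}$ by taking $k_i$ to be the least number above its predecessors which lies in every $H_b$ such that $b<_\alpha a$ and $b\leq i$ as a number.

For a finite set $s$, let $U_s$ consist of the infinite sets $y$ such that either $s\cup y\in O_a$, or
\[
 D_b\bigl((s\cup y)\cap[0,k_i]\bigr)=1\quad\text{for some $b\in I_a$ and $i\geq b$ with $s\subseteq[0,k_i]$}.
\]
The sets $U_s$ are open, and their codes and $K$ belong to $\M_a$.
Suppose that $y\subseteq K$, $b\in I_a$, $i\geq b$ and $s\subseteq[0,k_i]$.
Then $k_i\in H_b$ and $(s\cup y)\setminus[0,k_i]\subseteq H_b$.
Since $(H_b,D_b)$ decides $A_b$, we obtain
\begin{equation}\label{eq:open}
 y\in U_s\ \leftrightarrow\ s\cup y\in C_a\qquad\text{for all infinite $y\subseteq K$ in $\NN$}.
\end{equation}

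Put $K_0=K$ and $h_i=\min K_i$.
Let $K_{i+1}$ be the first set in the enumeration of $\M_a$ which is an infinite subset of $K_i\setminus\{h_i\}$ and is, according to $\M_a$, homogeneous for every $U_s$ with $s\subseteq[0,h_i]$.
Such a set exists by finitely many applications of the open Ramsey theorem in $\M_a\models\ATRo$ \cite[V.9.7]{Simpson}.
The induction on the number of applications is arithmetical in the code of $\M_a$.

Put $H_a=\{h_i:i\in\N\}$.
For $s\subseteq[0,h_i]$, put $D_a(s)=0$ if the infinite subsets of $K_{i+1}$ in $\M_a$ lie in $U_s$, and put $D_a(s)=1$ otherwise.
This does not depend on $i$, because the sets $K_i$ decrease.
Homogeneity is a $\Pi^1_1$ property, so it passes from $\M_a$ to $\NN$.
Also $H_a\setminus[0,h_i]\subseteq K_{i+1}$.
Hence \eqref{eq:open} shows that $(H_a,D_a)$ decides $A_a$.
As $H_a\subseteq K$, each $H_a\setminus H_b$ with $b<_\alpha a$ is finite.

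\textit{The recursion.}
The pair $(H_a,D_a)$ is uniformly arithmetical in $X$, $\alpha$, the earlier pairs and the code of $\M_a$.
Assign default values if a search fails.
The whole sequence then exists by arithmetical transfinite recursion.

Its part below $a$ uses only $X$, $\alpha$ and $\langle\M_b\rangle_{b<_\alpha a}$.
These belong to $\M_a$, which satisfies $\ATRo$ and regards $\alpha$ as a well-order.
By uniqueness of the recursion, that part belongs to $\M_a$.
Consequently $(H_a,D_a)\in\NN$.
Arithmetical transfinite induction now shows that every step succeeds.

Finally, take $a$ with $A=A_a$, and let $H=SH_a$.
Apply the deciding property with $h=\min H_a$.
For each infinite $x\subseteq H$ in $\NN$, we get $x\in A$ if and only if $D_a(\varnothing)=1$.
\end{proof}

The \textit{shift graph} joins each $x\in[\N]^\N$ to $Sx$.

\begin{theorem}\label{thm:equiv}
The following are equivalent over $\ATRo$.
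\begin{enumerate}
\item $\RFN(\infty)$.
\item The shift graph has no Borel coloring with finitely many colors.
\item Some hyperfinite locally finite acyclic Borel graph has no Borel $3$-coloring.
\item Some hyperfinite locally finite Borel graph has, for some $r$, no Borel $r$-toast.
\item $\lnot\ESC$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\to2)$ Suppose that $c$ is a Borel coloring with finitely many colors.
Apply Theorem \ref{thm:GP} to $A=\{x:c(x)<c(Sx)\}$.
All the sets $S^jH$ belong to $\NN$.
So the sequence $\langle c(S^jH)\rangle_j$ is strictly increasing or strictly decreasing, which is impossible.

$(2\to3)$ The neighbors of $x$ in the shift graph are $Sx$ and the sets $x\cup\{i\}$ with $i<\min x$.
So the graph is locally finite.
It is acyclic, since on a cycle a vertex with least minimum would have two neighbors with larger minimum.
Two sets are connected if and only if they differ finitely.
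The relations $x\setminus[0,m)=y\setminus[0,m)$ witness hyperfiniteness.

$(3\to4)$ Finite acyclic graphs are $2$-colorable, so Lemma \ref{lem:color} applies with $q=2$.

$(4\to5)$ is Theorem \ref{thm:toast}, and $(5\to1)$ is Theorem \ref{thm:escape}.
\end{proof}

\begin{corollary}
The following theorems are not provable in $\PCA+\TI$, and each of them fails in an $\omega$-model of this theory.
\begin{enumerate}
\item The shift graph has infinite Borel chromatic number \cite[Example 3.2]{KST}.
\item For each $d\geq3$, some hyperfinite acyclic $d$-regular Borel graph has Borel chromatic number $d+1$ \cite{CJMST1}.
\end{enumerate}
\end{corollary}
\begin{proof}
Each implies clause 3 of Theorem \ref{thm:equiv}.
Apply Theorem \ref{thm:conserv}(2).
\end{proof}

\begin{remark}
For continuous $3$-colorings, clause 2 of Theorem \ref{thm:equiv} says that the three-element antichain is a better quasi order.
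Freund \cite{Freund3} showed that this implies $\mathsf{ACA}_0^+$.
For $\Delta^0_2$ colorings it is the principle from which Montalb\'an \cite{Montalban} derived Fra\"iss\'e's conjecture.
See \cite{Freund1} for an upper bound on that principle and \cite{Chopra} for a lower bound.
\end{remark}

The Galvin--Prikry theorem for Borel sets is provable in $\PTR$ \cite{Tanaka}.
Hence $\PTR$ refutes $\ESC$, and our method does not reach that theory.

\begin{question}
Is $\UP$ consistent with $\PTR$, or with full second-order arithmetic?
\end{question}

\begin{question}
Does $\ATRo+\ESC$ prove that every amenable countable Borel equivalence relation is hyperfinite?
\end{question}

\end{document}
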